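\documentclass[11pt]{amsart}
\usepackage{amscd,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem{problem}{Problem}
\newtheorem*{mainA}{Main Theorem A}
\newtheorem*{mainB}{Main Theorem B}
\newtheorem*{mainC}{Main Theorem C}
\newtheorem*{mainD}{Main Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ux}{\underline{x}}

\begin{document}

\title[$F$-injectivity and Frobenius closure: short proofs]{Short proofs of the Quy--Shimomoto theorems on $F$-injectivity and Frobenius closure}
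\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quy and Shimomoto proved four main theorems comparing the $F$-injectivity of a Noetherian local ring with the Frobenius closure of its ideals. We give simpler proofs of all four, in their original generality, from textbook facts about local cohomology.
\begin{enumerate}
\item A ring whose parameter ideals are Frobenius closed is $F$-injective. This follows from an induction on the cohomological degree that uses one element at a time.
\item The converse is false. We give a three-dimensional example with an explicit parameter ideal.
\item The criterion for injectivity of Frobenius up to the finiteness dimension follows from one diagram chase, without length formulas or splitting theorems.
\item The characterization of $F$-injectivity by limit closure follows from a descending induction based on Krull's intersection theorem. It needs neither the $\Gamma$-construction, nor local duality, nor localization of $F$-injectivity.
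\end{enumerate}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(R,\fm)$ be a Noetherian local ring of characteristic $p>0$. Following Fedder \cite{F83}, one calls $R$ \emph{$F$-injective} when Frobenius acts injectively on every module $H^i_\fm(R)$. For Cohen--Macaulay rings, this happens exactly when all parameter ideals are Frobenius closed. Ma \cite{M15} extended the equivalence to generalized Cohen--Macaulay rings and raised the following question.

\begin{question}\label{Q}
Does the equivalence hold for arbitrary local rings?
\end{question}

Quy and Shimomoto \cite{QS17} settled this question, and found two substitutes for the equivalence, in four main theorems. The purpose of this article is to prove these theorems more simply. The statements below are theirs, but no result of \cite{QS17} is assumed. The first two answer Question \ref{Q}.

\begin{mainA}[Theorem \ref{thmA}]
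If all parameter ideals of $R$ are Frobenius closed, then $R$ is $F$-injective.
\end{mainA}

The original proof embeds $H^t_\fm(R)$ in the top local cohomology of a filter regular sequence, by the Nagel--Schenzel isomorphism \cite{NS94}. We strengthen the statement so that it can be proved by induction on the cohomological degree. The inductive step chooses one element and uses one short exact sequence. Filter regular sequences and their local cohomology do not enter.

\begin{mainB}[Theorem \ref{thmB}]
In every characteristic $p>0$ there is an $F$-finite $F$-injective local ring that is neither Cohen--Macaulay nor $F$-pure, and in which some parameter ideal is not Frobenius closed.
\end{mainB}

The example of \cite{QS17} has dimension four. Its $F$-injectivity is deduced from Ma's theorem on anti-nilpotence \cite{M14}, and its parameter ideal is obtained by a limiting argument. Our example starts from the same ring of Fedder and Singh \cite{F83,S99}, but has dimension three. It is a union of three regular components, so its $F$-injectivity can be read off from one exact sequence, as in Schwede's gluing argument \cite[Proposition 4.8]{Sch09}. The parameter ideal is explicit.

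The next theorem involves the finiteness dimension $f_\fm(R)$ and standard sequences (Definition \ref{defstandard}).

\begin{mainC}[Theorem \ref{thmC}]
Suppose that $R$ is reduced and $F$-finite, and let $s$ be an integer with $1\le s\le f_\fm(R)$. The following conditions are equivalent.
\begin{enumerate}
\item Frobenius is injective on $H^i_\fm(R)$ for $i\le s$.
\item If $x_1,\ldots,x_s$ is filter regular on $R$ and on $R^{1/p}/R$, then it is standard on $R$ and $(x_1,\ldots,x_s)$ is Frobenius closed.
\item If $x_1,\ldots,x_s$ is filter regular on $R$ and on $R^{1/p}/R$, then $(x_1,\ldots,x_s)$ is Frobenius closed.
\end{enumerate}
\end{mainC}

From \cite{QS17} we keep the idea of comparing $R$ with $R^{1/q}$, on which the sequence is standard for large $q$. There the comparison rests on the splitting theorem of \cite{CQ11} and on formulas for lengths of Koszul cohomology. We use instead the relative Frobenius maps of Polstra and Quy \cite{PQ19}. The closest argument that we know is Quy's diagram chase in \cite{Q19}; see also \cite{HQ23}, and \cite{HQ26} for a recent approach through the splitting theorem. In the generalized Cohen--Macaulay case, that chase starts from a parameter ideal already known to be standard. We observe that only the target row of the diagram has to be left exact. The chase then proves standardness and Frobenius closedness together.

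The last theorem involves the limit closure (Definition \ref{deflimit}).

\begin{mainD}[Theorem \ref{thmD}]
Suppose that $d=\dim R>0$.
\begin{enumerate}
\item Frobenius is injective on $H^d_\fm(R)$ if and only if every parameter ideal $\fq$ satisfies $\fq^F\subseteq\fq^{\lim}$.
\item The following conditions are equivalent.
\begin{enumerate}
\item $R$ is $F$-injective.
\item Every filter regular sequence $x_1,\ldots,x_d$ satisfies
\[
(x_1,\ldots,x_t)^F\subseteq(x_1,\ldots,x_t)^{\lim}\qquad(0\le t\le d).
\]
\item Some filter regular sequence $x_1,\ldots,x_d$ satisfies
\[
(x_1^n,\ldots,x_t^n)^F\subseteq(x_1^n,\ldots,x_t^n)^{\lim}\qquad(0\le t\le d,\ n\ge1).
\]
\end{enumerate}
\end{enumerate}
\end{mainD}

The difficult implication is (a)$\Rightarrow$(b). In \cite{QS17} it is reduced to the $F$-finite case by the $\Gamma$-construction. It is then proved using localization of $F$-injectivity \cite{Sch09} and the Frobenius closedness of ideals generated by regular sequences. Datta and Murayama \cite{DM} later proved localization without the $\Gamma$-construction, by completion and Grothendieck duality. Our argument uses none of these results. Write $H_t=H^t_{(x_1,\ldots,x_t)}(R)$. If Frobenius is injective on $H_{t+1}$, then an element of $H_t$ killed by Frobenius becomes infinitely divisible by $x_{t+1}$ modulo $H^t_\fm(R)$. The divisions take place in a finitely generated module, so Krull's intersection theorem applies. The finiteness involved is of a kind familiar from the theory of cofinite modules \cite{Me99,Kh07}, and we prove it in full. The remaining implications follow \cite{QS17}.

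\medskip
The article is arranged as follows.

In \S\ref{s2} we fix notation and list the standard facts that are used.

In \S\ref{s3} we prove Main Theorem A. The same lemma also yields the case of the Nagel--Schenzel isomorphism needed later.

In \S\ref{s4} we prove Main Theorem C and recover its application to Buchsbaum rings.

In \S\ref{s5} we give the example for Main Theorem B.

In \S\ref{s6} we prove Main Theorem D.

In \S\ref{s7} we record two problems.

\section{Notation and standard facts}\label{s2}

Throughout, $(R,\fm)$ is a Noetherian local ring of characteristic $p>0$ and dimension $d$, and $q=p^e$. A \emph{parameter ideal} is an ideal generated by a full system of parameters. Modules need not be finitely generated. We write $\Gamma_\fm=H^0_\fm$ and $J:\fm^\infty=\bigcup_n(J:\fm^n)$.

The functors $H^i_\fm$ commute with direct limits. They vanish for $i>0$ on $\fm$-torsion modules, and for all $i$ on modules on which some element of $\fm$ acts bijectively. The modules $H^i_\fm(R)$ are Artinian. For these facts and for Matlis duality, see \cite{BS}.

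Let $F^e_*$ denote restriction of scalars along the $e$-th power of Frobenius. It commutes with local cohomology, and $F^e_*R\cong R^{1/q}$ if $R$ is reduced. The Frobenius action $F$ on $H^i_I(R)$ is the map induced by $R\to F_*R$. For an ideal $J$, reduction modulo $J$ gives the \emph{relative Frobenius map}
\[
\varphi_J\colon R/J\longrightarrow F_*R/JF_*R=F_*(R/J^{[p]}),\qquad a\longmapsto a^p.
\]
The \emph{Frobenius closure} of $J$ is $J^F=\{a\mid a^q\in J^{[q]}\text{ for }q\gg0\}$. If $J$ is Frobenius closed, that is, $J=J^F$, then $\varphi_J$ is injective. Intersections of Frobenius closed ideals are Frobenius closed. For $z_1,\ldots,z_r\in\fm$, Krull's intersection theorem gives
\begin{equation}\label{krull}
J=\bigcap_{k\ge1}\big(J+(z_1^k,\ldots,z_r^k)\big).
\end{equation}

An element $y\in\fm$ is \emph{filter regular} on a module $M$ if $0:_My$ is $\fm$-torsion. For finitely generated $M$, this means that $y$ avoids the associated primes of $M$ other than $\fm$. A sequence $x_1,\ldots,x_t$ is filter regular on $M$ if each $x_j$ is filter regular on $M/(x_1,\ldots,x_{j-1})M$. For finitely generated $M$, it is equivalent that $x_1,\ldots,x_j$ be $M_\fp$-regular for every $j$ and every prime $\fp\ne\fm$ in the support of $M/(x_1,\ldots,x_j)M$. Hence $x_1^{n_1},\ldots,x_t^{n_t}$ is again filter regular for all $n_j\ge1$ \cite[Theorem 16.1]{Mat}. In particular, a filter regular sequence on $R$ is filter regular on $F^e_*R$. By prime avoidance, a sequence that is filter regular on finitely many finitely generated modules can be extended to any length with the same property. A filter regular sequence on $R$ of length $d$ is a system of parameters.

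\section{Relative Frobenius maps on local cohomology}\label{s3}

\subsection{Lowering the degree}

For $y\in\fm$, write $M_y/M$ for the cokernel of $M\to M_y$. It is the direct limit of the modules $M/y^nM$ under multiplication by $y$.

\begin{lemma}\label{shift}
Let $y$ be filter regular on $M$. Then the sequence
\begin{equation}\label{basic}
0\to M/\Gamma_\fm(M)\to M_y\to M_y/M\to0
\end{equation}
is exact, and for $i\ge0$ there are isomorphisms, natural in $M$,
\[
H^{i+1}_\fm(M)\cong H^i_\fm(M_y/M)\cong\varinjlim_n H^i_\fm(M/y^nM).
\]
\end{lemma}

\begin{proof}
By induction on $n$, each $0:_My^n$ is $\fm$-torsion. So the kernel of $M\to M_y$ is $\Gamma_\fm(M)$, and \eqref{basic} is exact. Now take its long exact sequence. All local cohomology of $M_y$ vanishes, and $H^{i+1}_\fm(M)=H^{i+1}_\fm(M/\Gamma_\fm(M))$.
\end{proof}

\subsection{Frobenius closed parameter ideals}

\begin{theorem}\label{thmA}
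Suppose that all parameter ideals of $R$ are Frobenius closed. Then $H^i_\fm(\varphi_J)$ is injective for every $i\ge0$ and every ideal $J$ generated by part of a system of parameters. In particular, taking $J=0$, the ring $R$ is $F$-injective.
\end{theorem}

\begin{proof}
We induct on $i$, for all $J$ at once. By \eqref{krull}, $J$ is an intersection of parameter ideals, so it is Frobenius closed (as in \cite[Lemma 3.1]{M15}). Thus $\varphi_J$ is injective, which settles $i=0$.

Assume the assertion in degree $i$. If $\dim R/J=0$, then $H^{i+1}_\fm(R/J)=0$. Otherwise choose $y\in\fm$ outside the nonmaximal associated primes of $R/J$ and $R/J^{[p]}$. Then $y$ is filter regular on the source and target of $\varphi_J$, and each $J+(y^n)$ is generated by part of a system of parameters. By Lemma \ref{shift},
\[
H^{i+1}_\fm(\varphi_J)=\varinjlim_n H^i_\fm(\varphi_{J+(y^n)}).
\]
This is a direct limit of injective maps, so it is injective.
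\end{proof}

\subsection{Filter regular sequences}

For a sequence $x_1,x_2,\ldots$ in $\fm$, put $H_0=R$ and
\[
H_t=H^t_{(x_1,\ldots,x_t)}(R)=\varinjlim_n R/(x_1^n,\ldots,x_t^n),\qquad L_t=H_t/\Gamma_\fm(H_t).
\]
The transition maps are multiplication by $x_1\cdots x_t$, and Frobenius on $H_t$ is the direct limit of the maps $\varphi_{(x_1^n,\ldots,x_t^n)}$. The \v Cech description of $H_t$ as a quotient of $R_{x_1\cdots x_t}$ shows that $H_{t+1}=(H_t)_{x_{t+1}}/H_t$, compatibly with Frobenius. The second assertion below is due to Nagel and Schenzel \cite{NS94}.

\begin{corollary}\label{tower}
Let $x_1,\ldots,x_t$ be filter regular on $R$. For $0\le j<t$ there is an exact sequence
\begin{equation}\label{step}
0\to L_j\to(H_j)_{x_{j+1}}\to H_{j+1}\to0.
\end{equation}
Moreover, $H^t_\fm(R)\cong\Gamma_\fm(H_t)$, compatibly with Frobenius.
\end{corollary}

\begin{proof}
The element $x_{j+1}$ is filter regular on each $R/(x_1^n,\ldots,x_j^n)$, hence on their direct limit $H_j$. Lemma \ref{shift} gives \eqref{step} and
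\[
H^t_\fm(H_0)\cong H^{t-1}_\fm(H_1)\cong\cdots\cong H^0_\fm(H_t).
\]
The same argument applies to $F_*R$, and naturality gives the compatibility with Frobenius.
\end{proof}

\section{The finiteness dimension}\label{s4}

\subsection{Standard sequences}

\begin{definition}\label{defstandard}
The \emph{finiteness dimension} $f_\fm(R)$ is the infimum of the $i$ for which $H^i_\fm(R)$ is not finitely generated. Let $s\le f_\fm(R)$, let $x_1,\ldots,x_s$ be filter regular on $R$, and put $I_j=(x_1,\ldots,x_j)$. The sequence is \emph{standard} if $I_s\,H^i_\fm(R/I_j)=0$ whenever $i+j<s$.
\end{definition}

Let $y$ be filter regular on $M$. Since $0:_My$ is $\fm$-torsion, the map $H^i_\fm(M)\to H^i_\fm(M/(0:_My))$ is surjective for $i=0$ and bijective for $i>0$. The sequence $0\to M/(0:_My)\xrightarrow{y}M\to M/yM\to0$ therefore gives natural exact sequences
\begin{equation}\label{les}
H^i_\fm(M)\xrightarrow{\ y\ }H^i_\fm(M)\to H^i_\fm(M/yM)\to H^{i+1}_\fm(M)\qquad(i\ge0).
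\end{equation}

\begin{theorem}\label{ladder}
Let $1\le s\le f_\fm(R)$, let $x_1,\ldots,x_s$ be filter regular on $R$, and put $I_j=(x_1,\ldots,x_j)$.
\begin{enumerate}
\item If Frobenius is injective on $H^i_\fm(R)$ for $i\le s-1$, then $\fm H^i_\fm(R/I_j)=0$ for $i+j<s$. In particular, the sequence is standard.
\item If Frobenius is injective on $H^i_\fm(R)$ for $i\le s$, then $I_s^F\cap(I_s:\fm^\infty)=I_s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $n\ge1$ such that $\fm^n$ kills $H^i_\fm(R)$ for $i<s$. By \eqref{les} and induction on $j$, the ideal $\fm^{2^jn}$ kills $H^i_\fm(R/I_j^{[q]})$ for $i+j<s$ and every $q$ (compare \cite[\S3]{PQ19}). Take any $q=p^e\ge2^sn$ and put $N=F^e_*R$. Since $N/I_jN=F^e_*(R/I_j^{[q]})$ and $\fm^{[q]}\subseteq\fm^q$, we get
\begin{equation}\label{killed}
\fm H^i_\fm(N/I_jN)=0\qquad(i+j<s).
\end{equation}

Put $r=s-1$ in case (1) and $r=s$ in case (2). We claim that the map
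\[
\psi^i_j\colon H^i_\fm(R/I_j)\to H^i_\fm(N/I_jN)
\]
induced by $R\to N$ is injective for $i+j\le r$. For $j=0$ this follows from the hypothesis. For the step from $j$ to $j+1$, let $i+j+1\le r$. The rows of the commutative diagram
\[
\begin{CD}
H^i_\fm(R/I_j)@>>>H^i_\fm(R/I_{j+1})@>>>H^{i+1}_\fm(R/I_j)\\
@V\psi^i_jVV @V\psi^i_{j+1}VV @V\psi^{i+1}_jVV\\
H^i_\fm(N/I_jN)@>\alpha>>H^i_\fm(N/I_{j+1}N)@>>>H^{i+1}_\fm(N/I_jN)
\end{CD}
\]
are exact by \eqref{les}. The kernel of $\alpha$ is $x_{j+1}H^i_\fm(N/I_jN)$, which is zero by \eqref{killed}. The outer vertical maps are injective by induction. Hence so is the middle one, and the claim follows.

Assertion (1) now follows from \eqref{killed}. For (2), let $a\in I_s^F\cap(I_s:\fm^\infty)$, and take $q$ so large that also $a^q\in I_s^{[q]}$. The class of $a$ in $H^0_\fm(R/I_s)$ is killed by $\psi^0_s$, so $a\in I_s$.
\end{proof}

\subsection{The criterion}

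\begin{theorem}\label{thmC}
The three conditions of Main Theorem C are equivalent.
\end{theorem}

\begin{proof}
Put $Q=R^{1/p}/R$, a finitely generated module. The implication (2)$\Rightarrow$(3) is trivial.

(1)$\Rightarrow$(2). Let $x_1,\ldots,x_s$ be filter regular on $R$ and $Q$, and let $I$ be the ideal it generates. By Theorem \ref{ladder}, it suffices to show that $I^F\subseteq I:\fm^\infty$. So let $a\in I^F$, and let $\fp\ne\fm$ be a prime containing $I$. For every $q$, the first Koszul homology of $x_1^q,\ldots,x_s^q$ on $Q_\fp$ vanishes, because either $Q_\fp=0$ or this sequence is $Q_\fp$-regular. Hence
\[
(R/I^{[q]})_\fp\to(R^{1/p}/I^{[q]}R^{1/p})_\fp
\]
is injective. Thus $a^{pq}\in I^{[pq]}R_\fp$ implies $a^q\in I^{[q]}R_\fp$. Descending to $q=1$ gives $a\in IR_\fp$. Therefore $I^F/I$ is supported at $\fm$.

(3)$\Rightarrow$(1). Choose $x_1,\ldots,x_s$ filter regular on $R$ and $Q$. Condition (3) applies to every sequence $x_1^{n_1},\ldots,x_s^{n_s}$. By \eqref{krull}, the ideals $(x_1^n,\ldots,x_i^n)$ are Frobenius closed for $i\le s$ and $n\ge1$. So Frobenius is injective on $H_i$, and hence on $H^i_\fm(R)$ by Corollary \ref{tower}.
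\end{proof}

We also recover the following result of \cite{QS17} and \cite{BMS18}, which extends Ma's answer \cite{M15} to a question of Takagi.

\begin{corollary}
Suppose that, for all $i<d$, the module $H^i_\fm(R)$ is finitely generated and Frobenius is injective on it. Then $R$ is Buchsbaum.
\end{corollary}

\begin{proof}
We may assume $d>0$. In a generalized Cohen--Macaulay ring, every system of parameters $x_1,\ldots,x_d$ is filter regular \cite{CST78}. By Theorem \ref{ladder}(1), $\fm$ kills $(I_j:x_{j+1})/I_j\subseteq H^0_\fm(R/I_j)$ for $j<d$. This property of all systems of parameters characterizes Buchsbaum rings \cite[Chapter I]{SV86}.
\end{proof}

\section{An example}\label{s5}

\begin{example}\label{ex}
Let $K$ be a perfect field of characteristic $p$, and let
\[
R=K[[X,Y,U,W,Z]]/\big(UY,\ WY,\ UZ,\ WZ,\ Z(Y-X^2)\big).
\]
Lower case letters denote the images of the variables. Geometrically, a $3$-space and a plane are attached to the $(x,y)$-plane along the tangent curves $y=0$ and $y=x^2$, respectively. The quotient $R/(w)$ is the ring of Fedder and Singh.
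\end{example}

\begin{theorem}\label{thmB}
The ring $R$ of Example \ref{ex} is $F$-finite and $F$-injective, of dimension $3$ and depth $2$. The ideal
\[
\fq=(x^2,\ u-z,\ y-w)
\]
is a parameter ideal, and $xu\in\fq^F\setminus\fq$. In particular, $R$ is not $F$-pure.
\end{theorem}

\begin{proof}
The ring is $F$-finite because $K$ is perfect. Put
\begin{align*}
B&=R/(u,w,z)\times R/(y,z)\times R/(u,w,y-x^2)\\
&=K[[x,y]]\times K[[x,u,w]]\times K[[x,z]],\\
C&=R/(u,w,z,y)\times R/(u,w,z,y-x^2)=K[[x]]\times K[[x]].
\end{align*}
By the defining relations, every element of $R$ can be written as $f+g+h$ with $f\in K[[x,y]]$, $g\in(u,w)K[[x,u,w]]$ and $h\in zK[[x,z]]$. Its image in $B$ is $(f,\ f(x,0)+g,\ f(x,x^2)+h)$. Hence the sequence
\begin{equation}\label{glue}
0\to R\to B\xrightarrow{\ \beta\ }C\to0
\end{equation}
is exact, where
\[
\beta(b_0,b_1,b_2)=\big(b_0(x,0)-b_1(x,0,0),\ b_0(x,x^2)-b_2(x,0)\big).
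\]
Its maps are $R$-linear and commute with Frobenius. Since $H^i_\fm(B)=0$ for $i\le1$ and $H^i_\fm(C)=0$ for $i\ne1$, we obtain exact sequences
\[
0\to H^{i-1}_\fm(C)\to H^i_\fm(R)\to H^i_\fm(B).
\]
Power series rings over $K$ are $F$-injective, so Frobenius is injective on the outer terms, and hence on $H^i_\fm(R)$. These sequences also show that $R$ has depth $2$, and $\dim R=\dim B=3$.

The images of $\fq$ in the factors of $B$ are $(x^2,y)$, $(x^2,u,w)$ and $(x^2,z)$, so $\fq$ is a parameter ideal. From $yu=0$ and $(x^2-y)z=0$ we get
\[
(xu)^p=x^{p-2}(x^2-y)(u-z)^p.
\]
Thus $xu\in(u-z)^F\subseteq\fq^F$. On the other hand, the $K$-algebra map
\[
R\to K[X,T]/(X^2,T^2),\qquad x\mapsto X,\quad u,z\mapsto T,\quad y,w\mapsto0,
\]
kills $\fq$ and sends $xu$ to $XT\ne0$. So $xu\notin\fq$. Finally, all ideals of an $F$-pure ring are Frobenius closed, so $R$ is not $F$-pure.
\end{proof}

\section{$F$-injectivity and the limit closure}\label{s6}

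We return to an arbitrary $R$, with $H_t$ and $L_t$ as in \S\ref{s3}.

\subsection{The limit closure}

\begin{definition}\label{deflimit}
Let $\ux=x_1,\ldots,x_t$ be a sequence in $\fm$, let $\pi=x_1\cdots x_t$, and write $\ux^{[n]}=x_1^n,\ldots,x_t^n$. The \emph{limit closure} of $\ux$ is
\[
(\ux)^{\lim}=\bigcup_{k\ge1}\big((\ux^{[k+1]}):\pi^k\big).
\]
It is zero when $t=0$.
\end{definition}

Let $[a/\pi^n]\in H_t$ denote the image of $a+(\ux^{[n]})$. Then $[a/\pi^n]=0$ if and only if $a\in(\ux^{[n]})^{\lim}$, and $F[a/\pi^n]=[a^p/\pi^{pn}]$. The following translation appears in \cite{QS17}; we include its proof.

\begin{lemma}\label{dictionary}
Frobenius is injective on $H_t$ if and only if $(\ux^{[n]})^F\subseteq(\ux^{[n]})^{\lim}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
If $a\in(\ux^{[n]})^F$, then a power of $F$ kills $[a/\pi^n]$. This proves necessity. Conversely, assume the inclusions, and suppose that $F[a/\pi^n]=0$. For large $k$ we have $(a\pi^k)^p\in(\ux^{[p(n+k)]})$, so
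\[
a\pi^k\in(\ux^{[n+k]})^F\subseteq(\ux^{[n+k]})^{\lim}.
\]
Hence $[a/\pi^n]=[a\pi^k/\pi^{n+k}]=0$.
\end{proof}

\subsection{Descending injectivity}

\begin{lemma}\label{finite}
Let $x_1,\ldots,x_t$ be filter regular on $R$, and let $J=(x_1^n,\ldots,x_t^n)$ with $n\ge1$. Then $0:_{L_t}J$ is finitely generated.
\end{lemma}

\begin{proof}
Call a module $M$ \emph{good} if $\Ext^i_R(R/J,M)$ is finitely generated for all $i$. We show in turn that $H_0,L_0,H_1,\ldots,H_t,L_t$ are good. This is clear for $H_0=R$.

Suppose that $H_j$ is good. The module $T=\Gamma_\fm(H_j)\cong H^j_\fm(R)$ is Artinian, and $0:_TJ\subseteq\Hom_R(R/J,H_j)$ is finitely generated, so $0:_TJ$ has finite length. We deduce that $T$ is good; this is Melkersson's criterion \cite{Me99}. The Matlis dual $D$ of $T$ is finitely generated over $\widehat R$, and $D/JD$ has finite length because it is dual to $0:_TJ$. So $J\widehat R+\Ann_{\widehat R}D$ has finite colength. This ideal kills the finitely generated $\widehat R$-module $\Tor^R_i(R/J,D)$, which is the Matlis dual of $\Ext^i_R(R/J,T)$. Both therefore have finite length. Thus $T$ is good, and so is $L_j=H_j/T$.

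If $j<t$, then $x_{j+1}$ acts both bijectively and nilpotently on the modules $\Ext^i_R(R/J,(H_j)_{x_{j+1}})$, so they vanish. By \eqref{step},
\[
\Ext^i_R(R/J,H_{j+1})\cong\Ext^{i+1}_R(R/J,L_j).
\]
Hence $H_{j+1}$ is good.
\end{proof}

\begin{theorem}\label{descent}
Let $x_1,\ldots,x_{t+1}$ be filter regular on $R$. If Frobenius is injective on $H_{t+1}$ and on $H^t_\fm(R)$, then it is injective on $H_t$.
\end{theorem}

\begin{proof}
Let $\eta\in H_t$ satisfy $F(\eta)=0$. Put $y=x_{t+1}$, and choose $n$ such that $J=(x_1^n,\ldots,x_t^n)$ kills $\eta$. For every $k$, the element $\eta/y^k\in(H_t)_y$ is killed by $F$, so its image in $H_{t+1}$ is zero. By \eqref{step}, it lies in $L_t$. It is also killed by $J$, so it lies in $P=0:_{L_t}J$.

The image of $\eta$ in $L_t$ thus belongs to $\bigcap_ky^kP$. This intersection is zero by Lemma \ref{finite} and Krull's intersection theorem. Hence $\eta\in\Gamma_\fm(H_t)\cong H^t_\fm(R)$, where $F$ is injective. So $\eta=0$.
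\end{proof}

\subsection{The characterization}

\begin{theorem}\label{thmD}
Both assertions of Main Theorem D hold.
\end{theorem}

\begin{proof}
(1) If $\ux$ is a system of parameters, then so is each $\ux^{[n]}$, and $H_d=H^d_\fm(R)$. Apply Lemma \ref{dictionary}.

(2) Assume (a), and let $x_1,\ldots,x_d$ be filter regular. Frobenius is injective on $H_d=H^d_\fm(R)$. By Theorem \ref{descent}, it is injective on $H_{d-1},\ldots,H_0$ in turn. Lemma \ref{dictionary} gives (b).

Condition (b) implies (c), because filter regular sequences of length $d$ exist and their powers are filter regular.

Assume (c). By Lemma \ref{dictionary}, Frobenius is injective on $H_t$ for $0\le t\le d$. By Corollary \ref{tower}, it is injective on $H^t_\fm(R)$. This is (a).
\end{proof}

The next consequence, also from \cite{QS17}, now requires no reduction to the $F$-finite case.

\begin{corollary}
Let $R$ be $F$-injective with $d>0$, and let $1\le s\le f_\fm(R)$. Then every filter regular sequence of length $s$ is standard, and the ideal $I$ it generates is Frobenius closed.
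\end{corollary}

\begin{proof}
Since $H^d_\fm(R)$ is not finitely generated, $s\le d$. Extending the sequence to length $d$, we get $I^F\subseteq I^{\lim}$ from Theorem \ref{thmD}. At a prime $\fp\ne\fm$ containing $I$ the sequence is regular, so $I^{\lim}R_\fp=IR_\fp$. Thus $I^F\subseteq I:\fm^\infty$, and Theorem \ref{ladder} applies.
\end{proof}

\begin{remark}
In condition (b) of Main Theorem D, filter regular sequences cannot be replaced by arbitrary systems of parameters. In Example \ref{ex}, $u-z$ is a parameter and $xu\in(u-z)^F$. Suppose that $xu(u-z)^k=b(u-z)^{k+1}$, and write $b=(b_0,b_1,b_2)$ as in \eqref{glue}. Then $b_1=x$ and $b_2=0$, so $b_0(x,0)=x$ and $b_0(x,x^2)=0$. This is impossible, since these two series agree modulo $x^2$. Hence $xu\notin(u-z)^{\lim}$.
\end{remark}

\section{Open problems}\label{s7}

Like the example of \cite{QS17}, Example \ref{ex} is not equidimensional. We do not know the answer to the following question, raised there.

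\begin{problem}
Can an $F$-injective local ring that is equidimensional, or even a domain, have a parameter ideal that is not Frobenius closed?
\end{problem}

Theorem \ref{descent} bypasses the localization theorem of \cite{Sch09,DM} without reproving it.

\begin{problem}
Can a similar descending induction show, without local duality, that $F$-injectivity localizes?
\end{problem}

\end{document}
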